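\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact phase separation and the ferromagnetic window in a many-orbital model of manganites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doped manganites are expected to phase separate both at small doping and close to $x=0.5$, with a possible ferromagnetic window in between. I prove this ``global'' phase diagram for the double exchange model with superexchange $J$ and nearest-neighbour repulsion $V$ on the cubic lattice, with a large but finite number of orbitals, at strong coupling and near the point where the window closes. No ansatz is made for the spins or for the electrons. The ground state energy is exactly linear on two intervals of doping. In them a ferromagnet separates macroscopically from the undoped and from the charge ordered antiferromagnet, respectively. The window is open for $2JS^2V<t^2$ and absent for $2JS^2V>t^2$. A giant isotope effect follows.
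\end{abstract}

Carriers added to a correlated insulator often prefer to collect in a part of the sample. For the double exchange model \cite{deGennes} at small doping this was deduced from the negative compressibility of the canted state \cite{KKM,AG} and was seen numerically \cite{Yunoki}. Khomskii \cite{Khomskii} argued that the charge ordered (CO) state near $x=0.5$ behaves similarly, and proposed a schematic phase diagram with two Maxwell constructions. In it a ferromagnetic (FM) metal coexists with the undoped antiferromagnet for $0<x<x_1$, and with the CO antiferromagnet for $x_2<x<0.5$. He left open when a window $x_1<x<x_2$ survives.

The closest later work is that of Kagan, Kugel and Khomskii \cite{KKK}, reviewed in \cite{review}. They added a nearest-neighbour repulsion to the double exchange model and obtained this sequence of regimes from mean-field and variational estimates. Phase separation of spinless fermions had been found earlier in infinite dimensions \cite{UV}. A comparison of selected states, however, cannot exclude a better structure, and there are serious competitors: one-electron droplets \cite{KKK}, small islands \cite{MYD} and stripes \cite{ZH}. Segregation has been proved for the Falicov--Kimball model \cite{FLU}, where the mobile electrons do not interact with each other. I know of no proof for a CO state doped with mutually repelling carriers.

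Here I give such a proof for the model of \cite{KKK} with $N$ orbitals per site, where $N$ is large but finite. The two Maxwell constructions then hold exactly, with no remainder in $1/N$. I first treat small doping, then the vicinity of $x=0.5$, then derive the global phase diagram, and end with the isotope effect.

For infinite Hund coupling and classical local spins the Hamiltonian on the torus $(\mathbb Z/L\mathbb Z)^3$ is
\begin{equation}\label{H}
H=-t\sum_{\av{ij}}\sum_{\alpha=1}^N\bigl(z_i^\dagger z_j\,c^\dagger_{i\alpha}c_{j\alpha}+{\rm h.c.}\bigr)
+JS^2\sum_{\av{ij}}(1+\mathbf s_i\cdot\mathbf s_j)+V\sum_{\av{ij}}n_in_j .
\end{equation}
Here $n_i=\sum_\alpha n_{i\alpha}$, and $z_i\in\mathbb C^2$ is a unit spinor along the unit vector $\mathbf s_i$. The doping $x$ is the number of carriers per site and orbital. For a bond $b=\av{ij}$ put $u_b=|z_i^\dagger z_j|$, which is $1$ for parallel and $0$ for antiparallel spins. The dimensionless couplings are
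\[
\lambda=NV/t,\qquad a=2JS^2V/t^2 .
\]
Energies are measured in units of $t^2/V$. Let $e(x)$ be the ground state energy per bond as $L\to\infty$, minimized over all spin configurations and all many-electron states. As usual for finite-range interactions, it exists and is continuous and convex.

Below $L$ runs through multiples of $2R$, where $R=\lceil\lambda^{0.4}\rceil$. Statements about ground states refer to $L\to\infty$ at fixed couplings. Positive constants $c,C$ may depend on $a$, but not on $\lambda,N,L$.

Two N\'eel states have zero energy. In the undoped one the occupations on each bond are $\{0,0\}$, and in the CO one they are $\{0,N\}$. I say that a sequence of states \emph{separates} into one of these insulators and the FM phase if there are sets of sites $U$ such that:
\begin{itemize}
\item the number $|\partial U|$ of bonds leaving $U$ is $o(L^3)$;
\item $\sum_{b\subset U}u_b^2=o(L^3)$, and the expected number of bonds in $U$ whose occupations differ from those of the insulator is $o(L^3)$;
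\item $\sum_{b\not\subset U}(1-u_b^2)\le C\lambda^{-1/5}|U^c|+o(L^3)$.
\end{itemize}
Thus the insulating domains are pure, and their size diverges with $L$. An array of droplets or stripes of fixed size does not qualify.

\begin{theorem}
There is an absolute constant $a_0<1$ such that the following holds for $0<a<1$, $\lambda\ge\lambda_0(a)$ and every $N\ge\lambda^{10}$.

{\rm(i)} There is $x_1$, with $\lambda x_1=\sqrt a+O(\lambda^{-1/10})$, such that
\[
e(x)=\frac{x}{x_1}\,e(x_1)\qquad(0\le x\le x_1).
\]
For $0<x<x_1$ all ground states separate into the undoped antiferromagnet and the FM phase. The FM volume fraction is $(x/x_1)(1+O(\lambda^{-1/10}))$.

{\rm(ii)} If $a>a_0$, there is $x_2$, with $(1-C\lambda^{-1/3})/\lambda\le x_2\le C\lambda^{-1/5}$, such that
\[
e(x)=\frac{1-2x}{1-2x_2}\,e(x_2)\qquad(x_2\le x\le\tfrac12).
\]
For $x_2<x<\frac12$ all ground states separate into the CO antiferromagnet and the FM phase. The FM volume fraction is $(1-2x)(1+O(\lambda^{-1/5}))$.

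{\rm(iii)} For $\sqrt a\le\lambda x\le1$ we have $e(x)=a-2\lambda x+\lambda^2x^2+O(\lambda^{-2/3})$. For fixed $\lambda x\in(\sqrt a,1)$ the ground states are nearly uniform ferromagnets: the spatial averages of $1-u_b^2$ and of $\av{|n_i/(Nx)-1|}$ are $O(\lambda^{-1/3})$, with constants depending also on $\lambda x$. If $a>a_0$, the average of $1-u_b^2$ is $O(\lambda^{-1/15})$ in the whole window $x_1<x<x_2$.

{\rm(iv)} If instead $a>1$ and $N\ge4$, then for every $\lambda>0$ and every $x\le\frac12$ the average of $u_b^2$ in a ground state is at most $C\lambda^2/N$.
\end{theorem}

I begin by expressing the energy through one-body quantities. A \emph{state} is a spin configuration together with an electron density matrix, and an \emph{ensemble} is a probability mixture of states. All observables of interest are invariant under $U(N)$ rotations of the orbitals. We may therefore average any state over $U(N)$, and I call the result symmetric.

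In a symmetric state, measure the $n_{i\alpha}$ with $\alpha\le K$ on some set of sites, where $K\le N/2$. Let $\gamma$ be the one-body density matrix of an unmeasured orbital, conditional on the outcome, so that $\gamma_{ji}$ is the conditional expectation of $c_{iN}^\dagger c_{jN}$. Put $\rho_i=\gamma_{ii}$, and write $\E$ for the average over outcomes. Such conditioning suppresses correlations, an idea used for quantum ground states in \cite{BH}.

\begin{lemma}\label{measure}
The difference $|\av{n_in_j}/N^2-\E\rho_i\rho_j|$ is at most $CK^{-1/2}$ if one of the two sites is measured. If both are measured, it is at most $CK^{-1}\E[\rho_i(1-\rho_i)+\rho_j(1-\rho_j)]$. On a measured site the mean square of $n_i/N-\rho_i$ is at most $C/K$.
\end{lemma}

\begin{proof}
The occupations commute, so they are random variables, exchangeable in $\alpha$. Put $v_i=\frac12\av{(n_{i1}-n_{i2})^2}$. Evaluating this on two unmeasured orbitals gives $v_i\le2\E\rho_i(1-\rho_i)$.

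Let $q_i$ be the mean occupation of the orbitals $\alpha>K$. Its mean square distance from the mean of the other orbitals is $v_i[K^{-1}+(N-K)^{-1}]$. On a measured site the latter mean is a function of the outcome, while $\rho_i$ is the conditional expectation of $q_i$. Hence $\av{(q_i-\rho_i)^2}\le2v_i/K$, and the last claim follows. By exchangeability $\av{n_in_j}/N^2$ and $\av{q_iq_j}$ both differ from $\av{n_{i1}n_{j2}}$ by at most $2\sqrt{v_iv_j}/N$. Now apply the Schwarz inequality to $\av{q_iq_j}-\E\rho_i\rho_j=\av{(q_i-\rho_i)(q_j-\rho_j)}$.
\end{proof}

Unless stated otherwise, all sites are measured and $K=\lfloor N/2\rfloor$. Write the $i$th column of $\gamma^{1/2}$ as $\sqrt{\rho_i}\,\phi_i$ with $\|\phi_i\|=1$. The Pauli principle $\gamma\le1$ becomes
\begin{equation}\label{pauli}
\sum_j\rho_j|\av{\phi_j,\psi}|^2\le1\qquad(\|\psi\|=1).
\end{equation}
For $b=\av{ij}$ define
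\[
r_i=\lambda\rho_i,\quad y=\sqrt{r_ir_j},\quad m=\rho_i+\rho_j,\quad
\kappa={\rm Re}\,\bigl(z_i^\dagger z_j\av{\phi_j,\phi_i}\bigr).
\]
I drop the index $b$ when it is not needed. The energy of the bond is represented by
\begin{equation}\label{h}
h=y^2-2y\kappa+au^2=Q+(a-1)u^2,\qquad Q=y^2+u^2-2y\kappa .
\end{equation}
Since $\kappa\le u|\av{\phi_i,\phi_j}|$,
\begin{equation}\label{Q}
Q\ge(y-u)^2,\qquad Q\ge\max(y^2,u^2)\,\bigl(1-|\av{\phi_i,\phi_j}|^2\bigr).
\end{equation}
Any function $F$ that is affine in $y^2,y\kappa,r_i,r_j$ represents a bond operator, with $y^2$ standing for $\lambda^2n_in_j/N^2$. I denote its true expectation by $\av F$. Only the term $y^2$ makes $\av F$ differ from $\E F$, and Lemma~\ref{measure} bounds the difference.

Part (iv) is now immediate. We have $\av h\ge(a-1)u^2-C\lambda^2/N$, while a N\'eel state with all carriers on one sublattice has zero energy. From now on $a<1$, $w=1-a$, and $\lambda$ is large.

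Consider first small doping. For $0<p\le1$ we have the identity
\begin{align}
h+(1-p)(r_i+r_j)&=X^{(p)}-(p^2-a)u^2,\label{low}\\
X^{(p)}&=(y-pu)^2+2(1-p)y(1-u)\nonumber\\
&\quad+2y(u-\kappa)+(1-p)(\sqrt{r_i}-\sqrt{r_j})^2 .\nonumber
\end{align}
All four terms of $X^{(p)}$ are nonnegative. As a trial state take parallel spins and a Fermi sea of density $p/\lambda$ in each orbital. It has $y=p$ and $\kappa=1-O(\lambda^{-2/3})$, so its energy per bond is
\begin{equation}\label{trial}
a-2p+p^2+O(\lambda^{-2/3}).
\end{equation}
For $p=\lambda x\in[\sqrt a,1]$, equations (\ref{low}) and (\ref{trial}) give the energy in (iii). They also show that in a ground state the averages of $\E X^{(p)}$ and of $(p^2-a)(1-u^2)$ are $O(\lambda^{-2/3})$. For fixed $p\in(\sqrt a,1)$ the average of $\E|r_i-p|$ is then $O(\lambda^{-1/3})$. With Lemma~\ref{measure} this proves the second claim of (iii).

Close to $x=0.5$ a bond-by-bond bound is not available, and the Pauli principle is essential. The analogue of (\ref{low}) is
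\begin{equation}\label{high}
h+w(1-m)=Q+w\bigl[(1-u^2)(1-m)-u^2m\bigr].
\end{equation}
Any competing structure would have to profit from the last term. The next lemma shows that the surrounding bonds always pay for this profit. Put $P=(1-u^2)(1-m)_+$ and $M=\lceil\lambda^{0.35}\rceil$. Call weights $\chi_b\ge0$ \emph{slow} if $\chi_b\le1.01\chi_{b'}$ for bonds within distance $6M$. All distances are graph distances.

\begin{lemma}\label{transport}
There is an absolute constant $C_0\ge1$ such that, for large $\lambda$, any spins, any $0\le\gamma\le1$ and any slow weights,
\[
\sum_b\chi_bu_b^2m_b\le\sum_b\chi_b\bigl(0.9P_b+C_0Q_b+2u_b^2/\lambda\bigr).
\]
\end{lemma}

\begin{proof}
All constants in this proof are absolute.

\emph{Bonds with $u\le0.01$.} For such a bond $b=\av{ij}$ I claim that
\begin{equation}\label{smallu}
u_b^2m_b\le\sum_{b'}(8\cdot10^{-4}P_{b'}+CQ_{b'}),
\end{equation}
where $b'$ runs over the eleven bonds containing $i$ or $j$. This is clear if one of them has $P\ge\frac14$ or $Q\ge10^{-4}$. Otherwise let $\rho_j\ge\rho_i$. Then $y_{ij}\le0.02$, so $\rho_i\le0.02$, and $P_{ij}<\frac14$ forces $\rho_j>0.7$. For another neighbour $k$ of $i$ we have $y_{ik}^2=y_{ij}^2\rho_k/\rho_j$. Hence $u_{ik}\le0.034$, and in the same way $\rho_k>0.7$. By (\ref{pauli}) one of $\phi_j,\phi_k$ has squared overlap at most $5/7$ with $\phi_i$. So (\ref{Q}) gives $Q_{ij}+Q_{ik}\ge y_{ij}^2/5$, and (\ref{smallu}) follows from $u^2\le2y^2+2Q$.

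\emph{Bonds with $u>0.01$.} Fix a site $j$ with $r_j\ge1$. Put $f_k=|\av{\phi_j,\phi_k}|^2$ and $W_{kl}=(f_k+f_l)/2$. The difference of two rank-one projectors has norm $(1-|\av{\phi_k,\phi_l}|^2)^{1/2}$, so on each bond
\begin{equation}\label{drop}
\max(y,u)\,|f_k-f_l|\le\sqrt Q .
\end{equation}
Let $A_j=\sum Q_bW_b$ and $B_j=\sum P_bW_b$, summed over bonds within distance $5M$ of $j$. I claim that
\begin{equation}\label{largeu}
\#\{b\ni j:\ u_b>0.01\}\le\tfrac45B_j+CA_j .
\end{equation}
In proving this we may assume that $A_j$ is below any fixed constant.

For each of the 24 ordered pairs $(\mathbf e,\mathbf e')$ of orthogonal lattice unit vectors, use coordinates along $\mathbf e,\mathbf e',\mathbf e\times\mathbf e'$ with origin $j$. Draw $(\mu,\nu)$ uniformly from $0\le\nu\le\mu\le\frac12$, and an integer $n_0$ uniformly from $[M,2M]$. Consider the path that starts with $(0,0,0),(1,0,0),(1,1,0)$ and then visits
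\[
(1+\lfloor\mu n\rfloor,\ 2+n,\ \lfloor\nu n\rfloor),\qquad n=0,\dots,n_0 .
\]
Between these points it raises the second, first and third coordinates in that order. Drop the last step if necessary, so that the path ends on the sublattice of $j$.

From $(1,2,0)$ on, the path stays in the wedge $k_2>k_1>|k_3|$, and the 24 wedges are disjoint. So different paths can share only their first bond, and the four paths with the same first bond have no later site in common.

A bond at distance $d$ is used with probability at most $C(1+d)^{-2}$, which is square summable in three dimensions. Hence the mean of $\sum_{\rm path}\sqrt{QW}$ is at most $C\sqrt{A_j}$. A given site is the endpoint with probability at most $CM^{-3}$, so by (\ref{pauli}) the mean of $\rho f$ at the endpoint is at most $C\lambda^{-1.05}$. By Markov's inequality we can therefore fix, for each pair, a path with
\begin{equation}\label{good}
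\sum_{\rm path}\sqrt{QW}\le q:=10^{-6},\qquad \rho f<\rho_j/100\ \text{ at its endpoint}.
\end{equation}

Take one of these paths whose first bond has $u>0.01$. Number its sites $-1,0,1,\dots$, starting from $j$, and let bond $n$ end at site $n$. Stop at the first $n_*$ with $\sum_{n=1}^{n_*}(1-u_n^2)\ge0.9$. All earlier bonds have $u>0.01$. Induction with (\ref{drop}) and (\ref{good}) gives $f\ge1-200q$ at all sites before $n_*$, and $\sum_{n\le n_*}\sqrt{Q_n}\le2q$. For odd $n<n_*$,
\[
\frac{\rho_n}{\rho_j}=\frac{y_1^2y_3^2\cdots y_n^2}{y_0^2y_2^2\cdots y_{n-1}^2}
\ge(0.1-4q)e^{-4q}>\frac1{20}.
\]
Here I used $\prod y^2\ge1-\sum(1-y^2)_+$ and $|y-u|\le\sqrt Q$. The endpoint is odd, so by (\ref{good}) the path must stop.

Each even site $n\le n_*$ has $r_n=y_n^2/r_{n-1}\le80$. If $n_*$ is odd and $\rho_{n_*}\ge0.01$, then $y_{n_*}\ge y_{n_*-1}/10\ge5\cdot10^{-4}$, and (\ref{drop}) gives $f_{n_*}\ge0.99$. Thus every bond of the stopped path obeys
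\[
m\le80/\lambda+0.01+\rho f/0.99,
\]
with $\rho f$ taken at its odd end. Let $m_*$ be the largest $m$ on the bonds $1,\dots,n_*$. By (\ref{pauli}), the values of $m_*$ for the four paths with the same first bond add up to at most $1.1$. Since $W\ge0.495$ on these bonds, they contribute at least $0.495\cdot0.9\cdot(4-1.1)>\frac54$ to $B_j$. This proves (\ref{largeu}).

\emph{Summation.} Multiply (\ref{largeu}) by $\rho_j\max_{b\ni j}\chi_b$ and sum over $j$. For each bond, (\ref{pauli}) gives $\sum_j\rho_jW_b\le1$, where $W_b$ is the weight belonging to $j$. The sites with $r_j<1$ contribute at most $(2/\lambda)\sum\chi u^2$ to $\sum\chi u^2m$. Adding (\ref{smallu}), the total coefficient of $P$ is $1.01(0.8+0.0088)<0.9$.
\end{proof}

I fix $a_0=1-1/(3C_0)$. The two transitions can now be treated together, with the following notation. In case 2 it is assumed that $a>a_0$.
\[
\begin{array}{l|c|c|c|c|c}
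&p&Z&\beta&X&I\\ \hline
\text{1: small doping}&\sqrt a&r_i+r_j&1-p&X^{(p)}&(1-p)(\sqrt{r_i}-\sqrt{r_j})^2\\
\text{2: half doping}&1&1-m&w&Q+P+u^2m&m
\end{array}
\]
Put $\eta=\lambda^{-0.6}$, and for $|\zeta|\le\eta$ let
\[
G=h+(\beta+\zeta)Z,\qquad D=(y-p)^2+2y(1-\kappa)+I .
\]
Thus $G$ is the grand potential of a bond counted from that of the insulator, and $\zeta$ tunes the chemical potential. The quantity $X$ is small on bonds of either phase, and $D$ is small only on FM bonds. We have $D=X+a(1-u^2)$ in case 1 and $D=Q+1-u^2+m$ in case 2, so $D$ also represents an operator. Call a bond \emph{strong} if $u^2>\frac12$, and \emph{weak} otherwise.

\begin{lemma}\label{local}
In both cases:

{\rm(a)} $u^2(1-u^2)\le CX$. If a strong and a weak bond share a site, the sum of their $X$ is at least $c$.

{\rm(b)} $D\le CX$ on strong bonds, and $D\le C(1+X)$ on all bonds. Also $1-u^2\le2(1-\kappa)\le CD$ and $|G|\le C(D+\eta)$.

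{\rm(c)} $Z\ge cu^2-CX$ and $|Z|+y^2+\rho_i(1-\rho_i)\le C(u^2+X)$.

{\rm(d)} For every symmetric state and all slow weights,
\begin{equation}\label{sharp}
\sum\chi\av G\ge\sum\chi\bigl(c\,\E X-Cu^2/\lambda+\zeta\,\E Z\bigr).
\end{equation}
In particular $\sum\av G\ge0$ at $\zeta=\eta$, and for all $|\zeta|\le\eta$
\begin{equation}\label{peierls}
\sum\chi\av G\ge c_1\sum\chi\,\E X-C\eta\sum\chi u^2,\qquad c_1=c_1(a)>0 .
\end{equation}
\end{lemma}

\begin{proof}
(a) For the first claim, distinguish $y\gtrless pu/2$ in case 1 and $m\gtrless\frac12$ in case 2. Now let $\av{ij}$ be weak and $\av{ik}$ strong, both with small $X$. Then $u_{ij},y_{ij}$ are near $0$, $u_{ik}$ is near $1$, and $y_{ik}$ is near $p$. In case 1 the term $I$ forces $r_i$ to be near both $0$ and $p$, which is impossible. In case 2, $m_{ij}$ is near $1$ or larger and $m_{ik}$ is near $0$. So $\rho_j>\rho_k$ and $y_{ij}\ge y_{ik}$, again a contradiction.

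(b) The upper bounds on $D$ follow from (a) and the two formulas for $D$. For $1-\kappa\le CD$, distinguish $y\gtrless p/2$. Finally $G-\zeta Z$ equals $D-a(1-u^2)$ in case 1 and $D-a(1-u^2)-(1+w)m$ in case 2, while $|Z|\le C(1+D)$.

(c) In both cases $y^2\le2u^2+2X$. In case 1, $\rho_i\le Z$ and $2y\le Z\le2y+CX$. Either $y\ge pu/2$ or $X\ge cu^2$, which gives the lower bound. For the upper bound use $y\le CX$ if $u\le\frac12$, and $y\le2+X$ otherwise. In case 2 use $Z=(1-u^2)(1-m)+u^2-u^2m$, together with
\[
(m-1)_+\le\rho_i\rho_j=y^2/\lambda^2,\qquad \rho_i(1-\rho_i)\le|Z|+\rho_i\rho_j .
\]

(d) For each outcome, $\sum\chi(h+\beta Z)\ge\sum\chi(cX-Cu^2/\lambda)$. In case 1 this follows from (\ref{low}). In case 2, use $(1-u^2)(1-m)\ge P-y^2/\lambda^2$ in (\ref{high}), write $-u^2m=0.05u^2m-1.05u^2m$, and apply Lemma~\ref{transport} to the last term. The coefficients of $P$ and $Q$ stay positive because $w<1/(3C_0)$. By Lemma~\ref{measure} and (c), $|\av G-\E G|\le C\lambda^{-8}(u^2+\E X)$. This proves (\ref{sharp}), and the rest follows from (c).
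\end{proof}

Inequality (\ref{peierls}) says that interfaces cost energy. Its error is proportional to the FM volume, however, so it still allows domains of large finite size. To exclude them I replace the insulating part of a state by the best FM state, whose energy is not known but will cancel. Comparison with a restricted phase is borrowed from Pirogov--Sinai theory near the mean-field limit \cite{LMP}, and the random position of the cut is a form of De Giorgi's slicing argument.

Fix a symmetric state $\omega$. Call a site an F-site if all its six bonds are strong, and an A-site otherwise. Divide the torus into cubes of side $R$. Let $U$ be the union of the cubes in which the fraction of A-sites is at least $\epsilon$. The constant $\epsilon\le\frac12$ will be fixed in terms of $a$. Constants may now depend on $\epsilon$, except for $c_1$ and those called $C_*$.

Let $d_i$ be the distance from $i$ to $U$, and set
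\[
\ell=\lambda^{0.03},\qquad \chi_i=\min(1,e^{-(d_i-\ell)/R}),\qquad \chi_{ij}=\max(\chi_i,\chi_j).
\]
These weights are slow, and they vanish if $U$ is empty. Put $T=\sum\E X_b$ and $Y=\sum\chi_b\E X_b\le T$. Then
\begin{gather}
|\partial U|\le CY,\qquad \sum_{b\not\subset U}\chi_b+\sum_b\chi_bu_b^2\le CRY,\label{geo1}\\
\sum_{\text{A-sites }i\notin U}\chi_i\le C_*\epsilon^{1/3}RY,\label{geo2}\\
\sum_bu_b^2\le6|U^c|+CRT,\qquad \sum_{b\not\subset U}\E D_b\le CRT.\label{geo3}
\end{gather}
To see this, note that by Lemma~\ref{local}(a) each bond at an A-site has $u^2\le C\sum X$, the sum being over the six bonds at that site. In particular each F--A bond carries a cost $c$. Next use the edge isoperimetric inequality \cite{BL}: if a box with sides between $R$ and $2R$ is split into sets of $k$ and $k'$ sites, at least $c\min(k,k')^{2/3}$ of its bonds join the two sets.

A cube with $n$ F--A bonds therefore contains at most $C_*\epsilon^{1/3}Rn$ A-sites if it lies outside $U$, and at most $CRn$ F-sites if it lies in $U$. Two cubes sharing a face of $\partial U$ contain at least $cR^2$ F--A bonds. So there are at most $CY/R^2$ such faces, and each contributes at most $CR^3$ to $\sum_{b\not\subset U}\chi_b$. Since $\chi$ varies by a bounded factor over adjacent cubes, these facts and Lemma~\ref{local}(b) give (\ref{geo1})--(\ref{geo3}).

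Let $\xi$ be an exponential random variable with mean $R$. Call a site \emph{inner} if $d_i\le\xi$, \emph{outer} if $d_i\ge\xi+\ell$, and a \emph{layer} site otherwise. A bond is inner or outer if both its ends are, and a layer bond otherwise. A bond is outer with probability $1-\chi_b$. It is a layer bond with probability at most $2\ell\chi_b/R$, and never if $b\subset U$. Put $\eta'=\lambda^{-0.15}$.

\begin{lemma}\label{paste}
Let $\omega'$ be a symmetric ensemble, invariant under global spin rotations, with $\av{D_b}'\le C\eta'$ on every bond. For each $\xi$ there is an ensemble $\omega''$ which agrees with $\omega$ on outer bonds and with $\omega'$ on inner bonds, such that
\[
\E_\xi\sum_{\rm layer}\bigl(\av{D_b}''+\eta\bigr)\le\bigl(C_*\epsilon^{1/3}+C\lambda^{-0.03}\log^2\lambda\bigr)Y .
\]
\end{lemma}

\begin{proof}
A sharp cut would lose too much kinetic energy, so I join the two states through a third one.

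\emph{Construction.} Take independent systems in $\omega$ and $\omega'$. In both, measure only $K=\lceil\lambda^6\rceil$ orbitals, and only on layer sites. This does not change expectations on inner or outer bonds. In this proof $\gamma,r,D$ and $\gamma',r',D'$ refer to this partial measurement, while $\E X$ keeps its previous meaning. By Lemma~\ref{measure}, on layer bonds $\E D=\av D+O(1/\lambda)$, and likewise for $D'$.

Let $\tau_i=3\min(1,(\xi+\ell-d_i)_+/\ell)$, which rises from $0$ on outer sites to $3$ on inner sites. Let $\sigma_i=\min(1,(\tau_i-1)_+)$. On layer F-sites put $(\bar{\mathbf s}_i,\bar r_i)=(\mathbf s_i,r_i)$. On layer A-sites put $(\bar{\mathbf s}_i,\bar r_i)=(\mathbf s_0,p)$, with one fixed direction $\mathbf s_0$. The new spin $\mathbf s''_i$ points along
\[
\mathbf v_i=(1-\sigma_i)\bar{\mathbf s}_i+\sigma_i\mathbf s_i',
\]
which is almost surely nonzero. Keep the spinor $z_i$ on outer sites and on F-sites with $\sigma_i=0$, and keep $z_i'$ where $\sigma_i=1$.

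Call a layer A-site a \emph{buffer} if it has a neighbour that is an F-site or is outer. With $\delta=\lambda^{-0.09}$, set
\[
\tilde r_i=\bar r_i^{\,1-\sigma_i}(r_i')^{\sigma_i},\qquad \rho_i^0=\min(\delta,\tilde r_i/\lambda)
\]
on the other layer sites, where $0^0=1$. Set $\rho^0_i=0$ on buffers and outside the layer. Let $\Pi$ be the density matrix of a Fermi sea of density $\delta$, with the last shell evenly filled. Then $\Pi_{ij}=\delta(1-O(\delta^{2/3}))$ for neighbours. The matrix
\[
\gamma^0_{ij}=\delta^{-1}\sqrt{\rho^0_i\rho^0_j}\;\Pi_{ij}\,z_i''^\dagger z_j''
\]
satisfies $0\le\gamma^0\le1$, because it is a compression of $\Pi\otimes1_{\mathbb C^2}$ conjugated by a diagonal contraction. Its densities are $\rho_i^0$, and $1-\kappa^0\le1-u''^2+C\delta^{2/3}$. Put each orbital of a third system in the quasi-free state with matrix $\gamma^0$.

Now define
\[
c''_{i\alpha}=\theta_ic_{i\alpha}+\theta_i'c'_{i\alpha}+\theta_i^0c^0_{i\alpha},\qquad
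\theta_i^0=(1-\theta_i^2-\theta_i'^2)^{1/2}.
\]
Here $\theta_i=\cos[\frac\pi2\min(\tau_i,1)]$ and $\theta_i'=\cos[\frac\pi2\min(3-\tau_i,1)]$, except that $\theta_i=0$ on layer A-sites and $\theta_i'=0$ on buffers. The $c''$ obey the canonical anticommutation relations. Restricting the product of the three conditional states to them defines $\omega''$, which has the required inner and outer expectations.

For an unmeasured orbital the new one-body matrix is
\[
\gamma''=\theta\gamma\theta+\theta'\gamma'\theta'+\theta^0\gamma^0\theta^0 .
\]
In $\av{n''_{i\alpha}n''_{j\beta}}$ with $\alpha\ne\beta$, the terms that move a particle between systems vanish, since each state conserves the number of particles in each orbital. For unmeasured $\alpha,\beta$, Lemma~\ref{measure} then shows that this expectation is $\E\rho_i''\rho_j''+O(K^{-1/2})$. The other pairs form a fraction $O(K/N)$. So $\av D''=\E D''+O(1/\lambda)$ on layer bonds, where $D''$ is computed from $\gamma''$.

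\emph{Bonds at buffers.} Here $y''=0$. In case 1 the density at the other end $j$ obeys $r_j''\le p+r_j+r_j'$. So in both cases $\E D''\le C_*(1+\E X)$. The expected number of buffers next to an F-site is at most $C(\ell/R)Y$. A site is in the layer and next to an outer site with probability at most $\chi_i/R$. By (\ref{geo2}), bonds at buffers contribute at most $(C_*\epsilon^{1/3}+C\ell/R)Y$ in total.

\emph{Other layer bonds.} These are of two kinds. If the bond contains no layer A-site, it is strong; take the barred data at both ends from $\omega$, and put $\bar D=D$. Otherwise $\theta=0$ at both ends; take the barred data to be $(\mathbf s_0,p)$ at both, and put $\bar D=0$. In either case the formulas for $\mathbf v$ and $\tilde r$ apply at both ends, and $\sigma$ and $(\theta,\theta',\theta^0)$ change by $O(1/\ell)$ along the bond. Also $r''\le\tilde r$, with equality if $\tilde r\le\lambda\delta$. I claim that
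\begin{equation}\label{bond}
D''\le C\bigl[(\bar D+D')/\delta+\delta^{2/3}+\ell^{-2}\log^2\lambda+1-u''^2\bigr].
\end{equation}

Put $\bar y^2=\bar r_i\bar r_j$, and suppose first that $\bar D+D'\ge\delta$. Since all $r\le\lambda$,
\[
y''^2\le\lambda^{2|\sigma_i-\sigma_j|}\max(1,\bar y^2,y'^2),\qquad r''\le\bar r+r'.
\]
Thus $D''\le C(1+\bar D+D')$, which gives (\ref{bond}).

If $\bar D+D'<\delta$, then $\bar y$ and $y'$ are close to $p$, and all four densities $\bar r,r'$ lie in $[c/\lambda,\lambda\delta]$. Therefore $r''=\tilde r$ and
\[
\log y''=(1-\sigma_i)\log\bar y+\sigma_i\log y'+O(\ell^{-1}\log\lambda).
\]
This bounds $(y''-p)^2$. In case 1 the four densities are $p+O(\sqrt{\bar D+D'})$, so $I''\le C(\bar D+D')$. In case 2, $I''\le2\delta$. Each system that contributes to hopping on the bond has the densities $r''$ and the spinors $z''$ at both ends. Hence
\[
\kappa''=\theta_i\theta_j\kappa+\theta_i'\theta_j'\kappa'+\theta_i^0\theta_j^0\kappa^0 .
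\]
The coefficients add up to $1-O(\ell^{-2})$. With Lemma~\ref{local}(b) this bounds $1-\kappa''$ and proves (\ref{bond}).

It remains to bound $1-u''^2=|\mathbf s_i''-\mathbf s_j''|^2/4$. I average over rotations, in the spirit of the projection argument of \cite{HL}. We have $|\mathbf v_i|\ge|\bar{\mathbf s}_i+\mathbf s_i'|/2$ and $|\mathbf v_i-\mathbf v_j|^2\le C(\bar D+D'+\ell^{-2})$, so
\[
1-u''^2\le\min\Bigl(1,\ \frac{C(\bar D+D'+\ell^{-2})}{|\bar{\mathbf s}_i+\mathbf s_i'|^2}\Bigr).
\]
A random global rotation of $\omega'$ leaves the numerator fixed and makes the denominator uniform on $[0,4]$. The mean is therefore at most $1/\lambda+C(\bar D+D'+\ell^{-2})\log\lambda$.

Finally $\E\bar D\le C\E X+C/\lambda$ and $\E D'\le C\eta'$. So (\ref{bond}) gives
\[
\av D''+\eta\le C\bigl(\lambda^{0.09}\,\E X+\lambda^{-0.06}\log^2\lambda\bigr).
\]
Multiply by $2\ell\chi_b/R$, sum over $b\not\subset U$, and use (\ref{geo1}).
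\end{proof}

We can now construct the global phase diagram. Let $\Omega_L(\zeta)$ be the minimum over all states of the average of $\av G$ per bond, and let $\Omega=\lim\Omega_L$. The insulator shows that $\Omega_L\le0$.

\begin{lemma}\label{sep}
Let $|\zeta|\le\eta$, and let symmetric states $\omega$ satisfy $\sum\av G\le3L^3\Omega_L+o(L^3)$. Then
\begin{equation}\label{concl}
Y=o(L^3),\qquad \sum_{b\not\subset U}\E D_b\le C\lambda^{-1/5}|U^c|+o(L^3).
\end{equation}
If $\Omega(\zeta)<0$, then also $|U|=o(L^3)$.
\end{lemma}

\begin{proof}
Use (\ref{peierls}) with unit weights, and (\ref{geo3}). Since $\eta R\le2\lambda^{-1/5}$,
\begin{equation}\label{T}
RT\le C\lambda^{-1/5}|U^c|+o(L^3).
\end{equation}
This gives the second claim of (\ref{concl}). Along a subsequence with $|U^c|=o(L^3)$, both $T$ and $\sum u^2$ are $o(L^3)$. Then $Y=o(L^3)$, and $\Omega=0$ by (\ref{peierls}), as required. So we may assume that $|U^c|/L^3$ stays away from zero.

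Call an ensemble \emph{admissible} if its mean value of $1-u^2$ per bond is at most $\eta'$. Let $\omega'$ minimize the grand potential among admissible ensembles, with value $\Omega_L'\ge\Omega_L$ per bond. By averaging we can make it symmetric and invariant under lattice symmetries and spin rotations. The trial state (\ref{trial}) gives $\Omega_L'\le C\eta$. Then (\ref{peierls}) gives $|\Omega_L'|+\E X'\le C\eta$, and Lemma~\ref{local}(b) gives $\av D'\le C\eta'$. So Lemma~\ref{paste} applies, and I average $\omega''$ over $\xi$. By Lemmas \ref{measure} and \ref{local}(b), both $\av G''$ and the mean of $1-u''^2$ are at most $C_*(\av D''+\eta)$.

The ensemble $\omega''$ is admissible. Indeed, each inner bond contributes at most $\eta'$ to the mean of $\sum(1-u''^2)$. By (\ref{geo3}), (\ref{T}) and Lemma~\ref{paste}, all other bonds together contribute at most $C\lambda^{-1/5}|U^c|+o(L^3)$. Their expected number is at least $c|U^c|$, because the central part of a cube outside $U$ is at distance at least $R/4$ from $U$. Since $\lambda^{-1/5}\ll\eta'$, the constraint holds for large $L$.

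Minimality of $\omega'$ now gives
\[
3L^3\Omega_L'\le\sum(1-\chi_b)\av{G_b}+\Omega_L'\sum\chi_b+C_*\E_\xi\sum_{\rm layer}(\av{D_b}''+\eta).
\]
By (\ref{peierls}) and (\ref{geo1}), $\sum\chi\av G\ge(c_1-C\eta R)Y$. Choose $\epsilon$ small and then $\lambda$ large. Lemma~\ref{paste} yields
\[
\tfrac12c_1Y\le\sum\av G-\Omega_L'\Bigl(3L^3-\sum\chi_b\Bigr).
\]
The bracket is nonnegative, so we may replace $\Omega_L'$ by $\Omega_L$. The result is
\[
\tfrac12c_1Y+|\Omega_L|\sum\chi_b\le o(L^3).
\]
Since $\sum\chi_b\ge3|U|$, the lemma follows.
\end{proof}

States obeying (\ref{concl}) separate in the sense defined above. The first and third conditions follow from (\ref{geo1}) and Lemma~\ref{local}(b). For the second, (\ref{geo1}) gives $\sum_{b\subset U}(u^2+\E X)=o(L^3)$. By Lemma~\ref{local}(c), the sums of $\E|Z|$, $\E y^2$ and $\E\rho_i(1-\rho_i)$ over these bonds are also $o(L^3)$. In case 1 this says that $U$ holds $o(L^3)$ carriers. In case 2, Lemma~\ref{measure} shows that the sums of $\av{n_in_j}$ and $\av{(N-n_i)(N-n_j)}$ are $o(L^3)$. Both products vanish only for the occupations $\{0,N\}$.

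The density outside $U$ also follows from (\ref{concl}), whenever $U^c$ fills a positive fraction of the volume. In case 1, $|r_i-p|\le C(\sqrt D+D)$, so it is $(\sqrt a+O(\lambda^{-1/10}))/\lambda$. In case 2, $m\le D$, so it is $O(\lambda^{-1/5})$.

\begin{proof}[Completion of the proof of the theorem]
In the two cases
\[
\Omega(\zeta)=\min_x\,[e(x)+2\lambda(\beta+\zeta)x],\qquad
\Omega(\zeta)=\min_x\,[e(x)+(\beta+\zeta)(1-2x)].
\]
Ground states at any minimizing $x$ satisfy the hypothesis of Lemma~\ref{sep}. We have $\Omega(\eta)=0$ by Lemma~\ref{local}(d). Also $\Omega(-\eta)<0$ by (\ref{trial}), since $\eta\gg\lambda^{-2/3}$. Let $\zeta_c$ be the smallest zero of $\Omega$ in $[-\eta,\eta]$.

For $-\eta\le\zeta<\zeta_c$, Lemma~\ref{sep} gives $|U|=o(L^3)$, so every minimizer obeys the density estimate just found. As $\zeta\uparrow\zeta_c$ the minimizers converge to the largest minimizer $x_1$ at $\zeta_c$ in case 1, and to the smallest minimizer $x_2$ in case 2. But $\Omega(\zeta_c)=0$, so the insulator at $x=0$, or at $x=\frac12$, is a minimizer too, with $e=0$. By convexity every intermediate $x$ is a minimizer. This proves the exact linearity in (i) and (ii). Lemma~\ref{sep} at $\zeta_c$ gives the separation, and counting carriers gives the volume fractions.

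The function $e$ increases on $[x_2,\frac12]$. The energy formula in (iii) gives $e(1/\lambda)<e((1-C\lambda^{-1/3})/\lambda)$ for a suitable $C$. This proves the lower bound on $x_2$, and hence $x_1<x_2$.

Finally, any $x\in(x_1,x_2)$ minimizes the grand potential at a chemical potential strictly between the two transitions. There are three possibilities.
\begin{itemize}
\item It corresponds to some $\zeta\in[-\eta,\zeta_c)$ in case 1 or 2. Then Lemma~\ref{sep} bounds the average of $1-u^2$ by $C\lambda^{-1/5}$.
\item The term added to $h$ is $(1-p)(r_i+r_j)$, now with $\sqrt a+\eta\le p\le1$. Then (\ref{low}) and (\ref{trial}) bound the average of $(p^2-a)(1-u^2)$ by $C\lambda^{-2/3}$.
\item The added term is $w'(1-m)$ with $0\le w'\le w-\eta$. A convex combination of (\ref{sharp}) at $\zeta=0$ and of $h\ge-wu^2$ bounds the grand potential per bond from below by the average of $-(w-w')u^2-C/\lambda$. The trial state with $p=1$ gives $-(w-w')+O(\lambda^{-2/3})$.
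\end{itemize}
In the last two situations the average of $1-u^2$ is at most $C\lambda^{-2/3}/\eta=C\lambda^{-1/15}$. This completes (iii).
\end{proof}

The theorem has a consequence for the isotope effect. In \cite{Khomskii} the substitution of $^{18}$O for $^{16}$O is described by a reduction of $t$, and the smallness of this reduction is noted as a difficulty. Suppose that $t\to(1-\Delta)t$, with $\Delta>0$ as small as we like, and fix $0<x<\frac12$. Choose $a$ with $\max(a_0,(1-\Delta)^2)<a<1$, and take $\lambda$ large and $N\ge\lambda^{10}$. By (ii) the light system has an FM volume fraction close to $1-2x$, which is $40\%$ at $x=0.3$. The heavy system has $a>1$, so by (iv) its fraction of strong bonds is $O(\lambda^2/N)$. The change is large because the two Maxwell lines merge when the window closes, and the FM phase then disappears at all dopings together.

In conclusion, the phase diagram proposed in \cite{Khomskii} holds for the interacting Hamiltonian (\ref{H}) in an open range of couplings. Both separations are macroscopic, and at large $\lambda$ and $N$ the window closes at $2JS^2V=t^2$.

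The result has limits. It concerns zero temperature, classical local spins and short-range repulsion. It does not cover $N=1$ or $2$, where droplets or stripes may well win \cite{KKK,ZH}. Part (ii) is proved only for $a>a_0$, and my constants put $a_0$ very close to $1$. The point $x_2$ is only bracketed. For the FM phase I have established the alignment of neighbouring spins and the equation of state, but not long-range order or conductivity.

\end{document}
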